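\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\blacksquare$\vskip1pc}
\title{An inverse problem for a three-dimensional heat equation
in bounded regions with cavities: a short proof without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A three-dimensional heat conductor with unknown cavities is observed through
one pair of temperature and heat flux on its surface. For finitely many strictly
convex cavities, Kawashita recovered from this pair the length of the shortest
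broken paths going from a given exterior point to the cavities and then to the
surface, provided that none of these paths is straight. We give a short proof
of this result. One weighted $L^1$ inequality replaces the estimates of iterated
integral kernels on which the earlier proof rests. Convexity is not used, so
the result holds for cavities of any shape with $C^2$ boundary.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain and $D$ a non-empty open set with
$\overline D\subset\Omega$. Suppose that both have $C^2$ boundaries and that
$G=\Omega\setminus\overline D$ is connected. The letter $\nu$ stands for the unit
normal pointing out of $D$ on $\partial D$, and out of $\Omega$ on
$\partial\Omega$. Given $T>0$, $\rho\in C(\partial D)$ and a heat flux
$f\in L^2((0,T)\times\partial\Omega)$, let $u$ be the weak solution of
\begin{equation}\label{heat}
\begin{cases}
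(\partial_t-\triangle)u=0 & \text{in } (0,T)\times G,\\
\partial_\nu u=f & \text{on } (0,T)\times\partial\Omega,\\
(\partial_\nu+\rho)u=0 & \text{on } (0,T)\times\partial D,\\
u(0,\cdot)=0 & \text{in } G.
\end{cases}
\end{equation}
In thermal imaging $D$ and $\rho$ are unknown, and one tries to locate $D$
from the values of $u$ and $f$ on $(0,T)\times\partial\Omega$.

Ikehata's enclosure method \cite{I99} reads geometric quantities from the
exponential behavior of an indicator function built from the data. It was
developed for the heat equation in several space dimensions by Ikehata and
Kawashita \cite{IK09,IK10}. In \cite{IK14} they showed that a single measurement
gives the minimum length of certain broken paths, if $D$ is one strictly convex
cavity and the minimum is non-degenerate. Their proof depends on the kernel
estimates of \cite{IKker}. They asked for a simpler proof, and noted that convexity
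is restrictive in applications \cite[Sections 1.3 and 1.4]{IK14}.
Kawashita \cite{K} extended the result to several strictly convex cavities and to
degenerate minima, starting from the same kernel estimates. We know of no other
proof of the theorems of \cite{K}. The purpose of this paper is to prove them
without those estimates, and without convexity.

We follow the notation of \cite{K}. Fix $p\in\R^3\setminus\overline\Omega$ and put
$$
E_\lambda(x,z)=\frac{e^{-\lambda|x-z|}}{2\pi|x-z|},\qquad
g(y;\lambda)=\int_0^Te^{-\lambda^2t}f(t,y)\,dt .
$$
The indicator function is
$$
I(\lambda,p)=\int_0^T\!\!\int_{\partial\Omega}e^{-\lambda^2t}
\big(u(t,y)\,\partial_{\nu_y}E_\lambda(y,p)-f(t,y)E_\lambda(y,p)\big)\,dS_y\,dt ,
$$
and the length to be recovered is
$$
l(p,D)=\min_{\partial D\times\partial\Omega}l_p,\qquad
l_p(\xi,y)=|p-\xi|+|\xi-y| .
$$
Let $\M(p)\subset\partial D\times\partial\Omega$ be the set of minimizers, and let
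\begin{align*}
\M_g(p)&=\{(\xi,y)\in\M(p)\mid\nu_\xi\cdot(p-\xi)=0\},\\
\M_2^-(p)&=\{(\xi,y)\in\M(p)\mid\nu_\xi\cdot(p-\xi)<0<\nu_\xi\cdot(y-\xi)\}.
\end{align*}
Three geometric conditions appear in \cite{K}. We keep their labels, although
the first will never be assumed.
\begin{enumerate}
\item[(I.1)] $D$ is a finite union of disjoint strictly convex domains.
\item[(I.2)] $\M_g(p)\cup\M_2^-(p)=\emptyset$.
\item[(I.3)] The Hessian of $l_p$ on $\partial D\times\partial\Omega$ is
non-degenerate at each point of $\M(p)$.
\end{enumerate}

Write $\mu=\re\lambda$. For a fixed $0<\delta_0<1$ and for $\delta_1>0$, set
$$
\C_{\delta_0}=\{\lambda\in\C\mid|\im\lambda|\le\delta_0\mu\},\qquad
\Lambda_{\delta_1}=\Big\{\lambda\in\C\ \Big|\ \mu\ge e,\
|\im\lambda|\le\frac{\delta_1\mu}{\log\mu}\Big\}.
$$
The assumption on the heat flux is the following.
\begin{enumerate}
\item[(F)] There are $\beta_0\in\R$ and $c_0,C_0>0$ such that, for all
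sufficiently large $\lambda\in\C_{\delta_0}$, the function
$h(y;\lambda)=\lambda^{\beta_0}g(y;\lambda)$ is continuous in $y$ and
$$
\re h(y;\lambda)\ge c_0,\qquad|h(y;\lambda)|\le C_0\qquad(y\in\partial\Omega).
$$
\end{enumerate}

\begin{Thm}\label{thm1}
Assume (I.2) and (F), and put $\delta_1=c_0/(6C_0)$. There is $C>0$ such that
\begin{equation}\label{twosided}
C^{-1}\mu^{-1-\beta_0}\le e^{\mu l(p,D)}|I(\lambda,p)|\le C\mu^{1-\beta_0}
\end{equation}
for all sufficiently large $\lambda\in\Lambda_{\delta_1}$. In particular,
\begin{equation}\label{limit1}
\lim_{|\lambda|\to\infty}\frac1\lambda\log|I(\lambda,p)|=-l(p,D)
\quad\text{uniformly in }\lambda\in\Lambda_{\delta_1}.
\end{equation}
\end{Thm}

When the minima are non-degenerate, the whole sector can be used.

\begin{Thm}\label{thm2}
Assume (I.2), (I.3) and (F). Suppose that the functions $h(\cdot;\lambda)$,
for large $\lambda\in\C_{\delta_0}$, are equicontinuous. Then $\M(p)$ is a finite
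set $\{(\xi_j,y_j)\}_{j=1}^N$, and there are constants $A_j>0$ such that
\begin{equation}\label{asymp}
I(\lambda,p)=\lambda^{-1-\beta_0}e^{-\lambda l(p,D)}
\Big(\sum_{j=1}^NA_jh(y_j;\lambda)+o(1)\Big)
\end{equation}
as $|\lambda|\to\infty$ in $\C_{\delta_0}$. In particular,
\begin{equation}\label{limit2}
\lim_{|\lambda|\to\infty}\frac1{\re\lambda}\log|I(\lambda,p)|=-l(p,D)
\quad\text{uniformly in }\lambda\in\C_{\delta_0}.
\end{equation}
\end{Thm}

\begin{Remark}\label{reading}
These are Theorems 1.1 and 1.3 of \cite{K} with (I.1) removed. On three points we
follow what the arguments of \cite{K} use or yield, rather than the printed
statements: the inequality defining $\C_{\delta_0}$, the uniformity in $y$ of the
lower bound in (F), and the factor $1/\re\lambda$ in (\ref{limit2}).
The Appendix shows that each literal reading is vacuous or false.
It is not needed for the proofs.
\end{Remark}

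As in \cite{IK14,K}, we begin with a single layer potential, which leads to an
integral operator $K_D$ on $\partial D$. The main work in those papers is to show
that the kernel of the Neumann series of this operator keeps the exact decay
$e^{-\mu|\xi-\zeta|}$. This is where convexity enters, and why \cite{K} treats the
interaction between different cavities separately.

Our observation is that the exact rate is unnecessary. Under (I.2), a nearly
shortest path $p\to\xi\to y$ cannot be shortened by a detour
$p\to\zeta\to\xi\to y$ through $\zeta\in\partial D$, even if the middle leg is
counted with a factor $1-\varepsilon$. Hence the rate $(1-\varepsilon)\mu$
suffices, and at that rate $K_D$ has norm $O(\mu^{-1})$ on any $C^2$ surface.
Exponential weights with a Lipschitz exponent are a classical device of Combes and
Thomas \cite{CT} and Agmon \cite{A}, and our weight is given by the infimum formula
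familiar from \cite{McS}. The new ingredient is the inequality for detours,
Lemma \ref{geom} (ii), which shows that this weight loses nothing at the minimizers.

Section \ref{sec2} expresses $I(\lambda,p)$ by a density on $\partial D$.
Section \ref{sec3} reduces it to one Laplace integral, from which both theorems
are deduced in Section \ref{sec4}. Lemma \ref{geom} is proved in
Section \ref{sec5}. Only textbook facts are quoted, and no result of
\cite{IKker,IK14,K} is used.

Condition (I.2) enters only through Lemma \ref{geom}. It excludes straight
minimizing paths, whose contributions may cancel those of the reflected ones.
For one strictly convex cavity the contribution of $\M_2^-(p)$ is computed in
\cite{IK14}. Our argument does not recover that computation, nor the kernel
estimates of \cite{IKker} themselves.

\section{Representation of the indicator function}\label{sec2}

From now on $l=l(p,D)$, and $\lambda\in\C_{\delta_0}$ is large. Thus
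$|\lambda|\le2\mu$ and $\re\lambda^2\ge(1-\delta_0^2)\mu^2$. The positive constants
$c$, $C$, and those implied by $O(\cdot)$, do not depend on $\lambda$. We write
$\|g\|=\max_{\partial\Omega}|g(\cdot;\lambda)|$.

Let $\Gamma=\partial G$ and let $n$ be the outer normal of $G$, so that $n=\nu$ on
$\partial\Omega$ and $n=-\nu$ on $\partial D$. Extend $\rho$ and $g$ by zero to
$\Gamma$. We use two standard facts.

\begin{enumerate}
\item[(a)] (\cite[Chapter XVIII]{DL}) Problem (\ref{heat}) has a unique weak
solution. It satisfies $u\in L^2(0,T;H^1(G))\cap C([0,T];L^2(G))$,
$u'\in L^2(0,T;H^1(G)')$, $u(0)=0$ and, for almost every $t$,
$$
\langle u',v\rangle+\int_G\nabla u\cdot\nabla v\,dx-\int_{\partial D}\rho uv\,dS
=\int_{\partial\Omega}fv\,dS\qquad(v\in H^1(G)).
$$
\item[(b)] (\cite[Chapter 2]{CK}, \cite[Chapters 6 and 7]{McL}) Let $U$ be a
bounded $C^2$ domain with outer normal $n$, and let $\sigma\in C(\partial U)$. Then
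$\int_{\partial U}E_\lambda(\cdot,z)\sigma(z)\,dS_z$ belongs to $H^1(U)$ and is
annihilated by $\triangle-\lambda^2$ in $U$. Its normal derivative from inside, in
the sense of Green's formula, is
$\sigma(x)+\int_{\partial U}\partial_{n_x}E_\lambda(x,z)\sigma(z)\,dS_z$.
\end{enumerate}

Since $\Gamma$ is a compact $C^2$ surface, we have for $x,z\in\Gamma$, $\tau>0$
and $k=0,1$
\begin{equation}\label{surface}
|n_x\cdot(x-z)|\le C|x-z|^2,\qquad
\int_\Gamma\frac{e^{-\tau|x-z|}}{|x-z|^k}\,dS_z\le C\tau^{k-2}.
\end{equation}
The first bound is Taylor's formula. For the second, the part of $\Gamma$ within
distance $r$ of $x$ has area at most $Cr^2$, so the integral is at most
$C\int_0^\infty r^{1-k}e^{-\tau r}dr$.

Let $K$ be the integral operator on $C(\Gamma)$ with the weakly singular kernel
\begin{equation}\label{kernel}
K(x,z)=(\rho(x)-\partial_{n_x})E_\lambda(x,z)
=\Big\{\Big(\lambda+\frac1r\Big)\frac{n_x\cdot(x-z)}{r}+\rho(x)\Big\}
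\frac{e^{-\lambda r}}{2\pi r},
\end{equation}
where $r=|x-z|$. By (\ref{surface}), $|K(x,z)|\le C(\mu+r^{-1})e^{-\mu r}$, and
therefore
\begin{equation}\label{schur}
\int_\Gamma\big(|K(x,z)|+|K(z,x)|\big)e^{(1-\varepsilon)\mu|x-z|}\,dS_z
\le\frac{C}{\varepsilon^2\mu}\qquad(x\in\Gamma,\ 0<\varepsilon\le1).
\end{equation}
The case $\varepsilon=1$ shows that $K$ has norm $O(\mu^{-1})$. So the equation
$\sigma=g+K\sigma$ has a unique solution $\sigma\in C(\Gamma)$. Its restrictions
$\varphi=\sigma|_{\partial\Omega}$ and $\psi=\sigma|_{\partial D}$ satisfy
\begin{equation}\label{density}
\varphi=g+O(\mu^{-1}\|g\|)\ \text{ uniformly on }\partial\Omega,
\qquad\psi=\psi_0+K_D\psi,
\end{equation}
where, for $\xi\in\partial D$,
$$
\psi_0(\xi)=\int_{\partial\Omega}K(\xi,y)\varphi(y)\,dS_y,\qquad
K_D\psi(\xi)=\int_{\partial D}K(\xi,\zeta)\psi(\zeta)\,dS_\zeta .
$$

\begin{Prop}\label{rep}
We have
$$
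I(\lambda,p)=2\int_{\partial D}E_\lambda(\xi,p)\psi(\xi)\,dS_\xi+O(e^{-c\mu^2}).
$$
\end{Prop}

\noindent Proof: Put $w=\int_0^Te^{-\lambda^2t}u(t)\,dt$,
$w_0=\int_\Gamma E_\lambda(\cdot,z)\sigma(z)\,dS_z$ and
$$
B(w,v)=\int_G(\nabla w\cdot\nabla v+\lambda^2wv)\,dx-\int_{\partial D}\rho wv\,dS .
$$
By (b), $(\partial_n-\rho)w_0=\sigma-K\sigma=g$ on $\Gamma$. This and (a) give, for
$v\in H^1(G)$,
$$
B(w_0,v)=\int_{\partial\Omega}gv\,dS,\qquad
B(w,v)=\int_{\partial\Omega}gv\,dS-e^{-\lambda^2T}\int_Gu(T)v\,dx .
$$
The trace inequality $\|v\|_{L^2(\Gamma)}^2\le C\|v\|_{L^2(G)}\|v\|_{H^1(G)}$
implies $\re B(v,\overline v)\ge\frac12\|v\|_{H^1(G)}^2$ for large $\mu$.
Subtracting the two identities and testing with $\overline{w-w_0}$, we get
$\|w-w_0\|_{H^1(G)}=O(e^{-c\mu^2})$.

Let $q=E_\lambda(\cdot,p)$. Since $\partial_\nu q$ is bounded on $\partial\Omega$
uniformly in $\lambda$,
$$
I(\lambda,p)=\int_{\partial\Omega}(w\,\partial_\nu q-qg)\,dS
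=\int_{\partial\Omega}(w_0\,\partial_\nu q-q\,\partial_\nu w_0)\,dS+O(e^{-c\mu^2}).
$$
Split $w_0$ into the potentials of $\varphi$ and of $\psi$. Both $q$ and the
potential of $\varphi$ are annihilated by $\triangle-\lambda^2$ in all of $\Omega$,
so this potential contributes zero by Green's formula. The potential of $\psi$
contributes $2\int_{\partial D}q\psi\,dS$, by Green's representation formula
$$
\int_{\partial\Omega}\big(E_\lambda(y,\xi)\,\partial_\nu q(y)
-q(y)\,\partial_{\nu_y}E_\lambda(y,\xi)\big)\,dS_y=2q(\xi)\qquad(\xi\in\Omega).
$$
This proves the proposition.\qed

\section{A weighted estimate of the density}\label{sec3}

All the geometry that we need is contained in the next lemma, whose elementary
proof is given in Section \ref{sec5}.

\begin{Lemma}\label{geom}
Assume (I.2).
\par\noindent
(i) Every $(\xi,y)\in\M(p)$ satisfies $\nu_\xi\cdot(y-\xi)>0$.
\par\noindent
(ii) There is $0<\varepsilon<1$ such that, for all $\zeta,\xi\in\partial D$ and
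$y\in\partial\Omega$,
$$
|p-\zeta|+(1-\varepsilon)|\zeta-\xi|+|\xi-y|\ge\min\{l_p(\xi,y),\,l+\varepsilon\}.
$$
\end{Lemma}

On $X=\partial D\times\partial\Omega$, with the measure $dm=dS_\xi\,dS_y$, define
$$
S=l_p-l,\qquad
a(\xi,y)=\frac{\nu_\xi\cdot(y-\xi)}{2\pi^2|p-\xi|\,|\xi-y|^2},\qquad
J(\mu)=\int_Xe^{-\mu S}\,dm .
$$
The function $S$ is $C^2$ on the four-dimensional manifold $X$ and has minimum $0$.
Thus $S\le C/\mu$ on a coordinate ball of radius $\mu^{-1/2}$ about a minimizer,
which gives
\begin{equation}\label{J}
c\mu^{-2}\le J(\mu)\le C .
\end{equation}

\begin{Prop}\label{main}
Assume (I.2). Suppose that $h=\lambda^{\beta_0}g$ is continuous in $y$ and
uniformly bounded for large $\lambda\in\C_{\delta_0}$. Then, for these $\lambda$,
$$
\lambda^{\beta_0-1}e^{\lambda l}I(\lambda,p)
=\int_Xe^{-\lambda S(\xi,y)}a(\xi,y)h(y;\lambda)\,dm+O\big(\mu^{-1}J(\mu)\big).
$$
\end{Prop}

\noindent Proof: Fix $\varepsilon$ as in Lemma \ref{geom} (ii). For
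$\xi\in\partial D$ and $v\in C(\partial D)$, put
$$
\Phi(\xi)=\min_{\zeta\in\partial D}\big\{|p-\zeta|+(1-\varepsilon)|\zeta-\xi|\big\},
\qquad\|v\|_\Phi=\int_{\partial D}e^{-\mu\Phi}|v|\,dS .
$$
The function $\Phi$ is $(1-\varepsilon)$-Lipschitz, so
$e^{-\mu\Phi(\xi)}\le e^{-\mu\Phi(\zeta)}e^{(1-\varepsilon)\mu|\xi-\zeta|}$.
Fubini's theorem and (\ref{schur}) give $\|K_Dv\|_\Phi\le C\mu^{-1}\|v\|_\Phi$.
Since $\psi-\psi_0=K_D(\psi-\psi_0)+K_D\psi_0$, it follows for large $\mu$ that
$$
\|\psi-\psi_0\|_\Phi\le C\mu^{-1}\|\psi_0\|_\Phi
\le C\|g\|\int_Xe^{-\mu(\Phi(\xi)+|\xi-y|)}\,dm .
$$
In the second step we used (\ref{density}) and the bound
$|K(\xi,y)|\le C\mu e^{-\mu|\xi-y|}$, valid because
${\rm dist}(\partial D,\partial\Omega)>0$. By Lemma \ref{geom} (ii), the last
integrand is at most $e^{-\mu l}(e^{-\mu S}+e^{-\mu\varepsilon})$, and
$e^{-\mu\varepsilon}\le CJ(\mu)$ by (\ref{J}). Moreover, the choice $\zeta=\xi$
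shows that $\Phi(\xi)\le|p-\xi|$, so $|E_\lambda(\xi,p)|\le Ce^{-\mu\Phi(\xi)}$.
Hence
\begin{equation}\label{error}
\Big|\int_{\partial D}E_\lambda(\xi,p)\big(\psi(\xi)-\psi_0(\xi)\big)\,dS_\xi\Big|
\le C\|\psi-\psi_0\|_\Phi\le C\|g\|e^{-\mu l}J(\mu).
\end{equation}

The contribution of $\psi_0$ is explicit. By (\ref{kernel}) and (\ref{density}),
uniformly on $X$,
$$
2E_\lambda(\xi,p)K(\xi,y)\varphi(y)
=e^{-\lambda l_p(\xi,y)}\big\{\lambda a(\xi,y)g(y;\lambda)+O(\|g\|)\big\}.
$$
Integrate this over $X$, and use (\ref{error}) and Proposition \ref{rep}. The
result is
$$
e^{\lambda l}I(\lambda,p)=\lambda\int_Xe^{-\lambda S}ag\,dm
+O\big(\|g\|J(\mu)\big)+O(e^{\mu l-c\mu^2}).
$$
Multiplication by $\lambda^{\beta_0-1}$ finishes the proof, since the last term is
negligible by (\ref{J}).\qed

\section{Proofs of the main theorems}\label{sec4}

The first proof uses the fact that, for $\lambda\in\Lambda_{\delta_1}$, the factor
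$e^{-\lambda S}$ becomes negligible before it starts to oscillate. The same fact
underlies \cite[Section 6]{K}; see also \cite{IK18}.

\vskip1pc\noindent
Proof of Theorem \ref{thm1}: Let $\lambda\in\Lambda_{\delta_1}$ be large, so that
$\lambda\in\C_{\delta_0}$, and put $X_\mu=\{S\le3\mu^{-1}\log\mu\}\subset X$.
By Lemma \ref{geom} (i), the continuous function $a$ is positive on $\{S=0\}$.
By compactness there is $a_0>0$ such that $a\ge a_0$ on $X_\mu$ for all large
$\mu$. On $X_\mu$ we also have $S|\im\lambda|\le3\delta_1$, whence
$$
\re\big[e^{-iS\im\lambda}h\big]\ge\re h-3\delta_1|h|\ge c_0/2 .
$$
Outside $X_\mu$ we have $e^{-\mu S}\le\mu^{-3}$. Consequently
$$
\re\int_Xe^{-\lambda S}ah\,dm\ge\frac{a_0c_0}{2}J(\mu)-C\mu^{-3}.
$$
Here $\mu^{-3}\le C\mu^{-1}J(\mu)$ by (\ref{J}), and the modulus of the integral is
at most $CJ(\mu)$. Proposition \ref{main} therefore yields
$$
cJ(\mu)\le\big|\lambda^{\beta_0-1}e^{\lambda l}I(\lambda,p)\big|\le CJ(\mu).
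$$
With (\ref{J}), this is (\ref{twosided}). Thus
$\log|I(\lambda,p)|=-\mu l+O(\log\mu)$, and (\ref{limit1}) follows because
$\mu/\lambda\to1$ uniformly in $\Lambda_{\delta_1}$.\qed

\noindent
Proof of Theorem \ref{thm2}: By (I.3) the compact set $\M(p)$ is discrete, hence
finite. Choose small disjoint coordinate balls $\{s\in\R^4\mid|s|<r_0\}$ in $X$
centered at its points. Their complement contributes $O(e^{-c\mu})$ to the integral
in Proposition \ref{main} and to $J(\mu)$. In the $j$-th ball,
$$
S(s)=Q_j(s)+o(|s|^2),\qquad S(s)\ge c|s|^2,\qquad a\,dm=b_j(s)\,ds,
$$
where $Q_j$ is a positive definite quadratic form, $b_j$ is bounded and continuous,
and $b_j(0)>0$ by Lemma \ref{geom} (i). In particular $J(\mu)=O(\mu^{-2})$.

Put $\omega=\lambda/\mu$, so that $\re\omega=1$ and $|\omega|\le2$. After the
substitution $s=t/\sqrt\mu$, the $j$-th ball contributes
$$
\mu^{-2}\int_{|t|<r_0\sqrt\mu}e^{-\omega\mu S(t/\sqrt\mu)}\,
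b_j(t/\sqrt\mu)\,h\big(y(t/\sqrt\mu);\lambda\big)\,dt .
$$
Extend the integrand by zero to $\R^4$. Its difference from
$e^{-\omega Q_j(t)}b_j(0)h(y_j;\lambda)$ is bounded by $Ce^{-c|t|^2}$. By
equicontinuity, this difference tends to zero for each $t$ along any sequence
$\lambda\to\infty$ in $\C_{\delta_0}$. Since
$\int_{\R^4}e^{-\omega Q_j}dt=\omega^{-2}\int_{\R^4}e^{-Q_j}dt$, dominated
convergence shows that the contribution is
$$
\lambda^{-2}\big(A_jh(y_j;\lambda)+o(1)\big),\qquad
A_j=b_j(0)\int_{\R^4}e^{-Q_j(t)}\,dt>0 .
$$
The remainder in Proposition \ref{main} is $O(\mu^{-3})$, so (\ref{asymp}) holds.
By (F), the sum in (\ref{asymp}) is bounded and has real part at least
$c_0\sum_jA_j$. This gives (\ref{limit2}).\qed

\section{The geometry of the shortest broken paths}\label{sec5}

It remains to prove Lemma \ref{geom}. Part (i) also follows from the description of
$\M(p)$ in \cite{IK14}. We prove it directly with a spheroid having foci $p$ and
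$y$, a device used for bistatic data in \cite{I13}.

\vskip1pc\noindent
Proof of Lemma \ref{geom}: (i) Let $(\xi,y)\in\M(p)$. We first show that the segment
$[p,y]$ misses $\overline D$. Otherwise, let $\zeta$ be the point of
$[p,y]\cap\overline D$ nearest to $y$. Then $\zeta\in\partial D$ and
$\nu_\zeta\cdot(y-\zeta)\ge0$. Also $l_p(\zeta,y)=|p-y|\le l_p(\xi,y)=l$, so
$(\zeta,y)\in\M(p)$. As $p-\zeta$ is a negative multiple of $y-\zeta$, this pair
lies in $\M_g(p)\cup\M_2^-(p)$, contrary to (I.2).

In particular $\xi\notin[p,y]$, so $|p-y|<l$. The function $L=l_p(\cdot,y)$ is convex
on $\R^3$. The solid spheroid $\{L<l\}$ is connected, contains $p$ and $y$, and does
not meet $\partial D$ by the definition of $l$. Hence it does not meet
$\overline D$. It contains the half-open segment $[p,\xi)$, so
\begin{equation}\label{visible}
[p,\xi]\cap\overline D=\{\xi\}.
\end{equation}
Moreover $\xi$ minimizes $L$ over $\overline D$, so $\nabla L(\xi)=-\kappa\nu_\xi$
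with $\kappa\ge0$. The convexity of $L$ gives
$0>L(y)-L(\xi)\ge-\kappa\,\nu_\xi\cdot(y-\xi)$, which proves (i).

(ii) If the assertion fails, then for each $k\ge2$ there are
$\zeta_k,\xi_k\in\partial D$ and $y_k\in\partial\Omega$ with
\begin{equation}\label{contra}
|p-\zeta_k|+(1-k^{-1})|\zeta_k-\xi_k|+|\xi_k-y_k|
<\min\{l_p(\xi_k,y_k),\,l+k^{-1}\}.
\end{equation}
Along a subsequence, $(\zeta_k,\xi_k,y_k)\to(\zeta,\xi,y)$. The second entry of the
minimum gives
$$
l\le l_p(\xi,y)\le|p-\zeta|+|\zeta-\xi|+|\xi-y|\le l .
$$
Thus $(\xi,y)\in\M(p)$ and $\zeta\in[p,\xi]$, so $\zeta=\xi$ by (\ref{visible}).
The first entry of the minimum in (\ref{contra}) gives $\xi_k\ne\zeta_k$ and
$$
\frac{|p-\xi_k|-|p-\zeta_k|}{|\xi_k-\zeta_k|}>1-\frac1k .
$$
Along a further subsequence, $(\xi_k-\zeta_k)/|\xi_k-\zeta_k|$ tends to a unit vector
$\theta$, and $\nu_\xi\cdot\theta=0$ by (\ref{surface}). Since $|p-\cdot\,|$ is $C^1$
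near $\xi$, the last inequality yields $\theta\cdot(\xi-p)/|\xi-p|\ge1$. Hence
$\theta=(\xi-p)/|\xi-p|$ and $\nu_\xi\cdot(p-\xi)=0$. This means that
$(\xi,y)\in\M_g(p)$, contrary to (I.2).\qed

\appendix
\section{The formulation of the main theorems}

We justify the three conventions listed in Remark \ref{reading}.

\vskip6pt\noindent
(1) {\it The sector.} In \cite{K} it is printed as
$\re\lambda\ge\delta_0|\im\lambda|$ with $0<\delta_0<1$. However, $E_\lambda$ is
defined there for $|\arg\lambda|<\pi/4$, and Remark 1.2 of that paper uses
$\re\lambda^2\ge(1-\delta_0^2)\mu^2$. Both agree with our definition.

On the printed sector no flux satisfies the hypotheses. Indeed, for
$\chi\in L^2(\partial\Omega)$ the function
$z\mapsto\int_0^T\!\int_{\partial\Omega}e^{-zt}f\chi\,dS\,dt$ is entire of
exponential type. The upper bound on $g$ would bound it polynomially in a sector of
opening greater than $\pi$, and then in all of $\C$ by the Phragm\'en--Lindel\"of
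theorem. It would be a polynomial tending to zero as $z\to+\infty$. Thus $g=0$,
which contradicts the lower bound.

\vskip6pt\noindent
(2) {\it Uniformity in $y$.} The lower bound is printed in \cite{K} as
$\inf_y\liminf_{|\lambda|\to\infty}\re h(y;\lambda)>0$, and is used in Section 4
there in the uniform form (F). Under the equicontinuity assumed in
Theorem \ref{thm2} the two forms are equivalent. In general the pointwise form does
not imply (\ref{limit1}), as the following example shows.

Let $D$ and $\Omega$ be concentric balls and $\rho=0$. Then (I.1) and (I.2) hold, and
$\M(p)$ is a single point $(\xi_0,y_0)$. Let $P_\mu$ be the projection to
$\partial\Omega$ of the probability measure $J(\mu)^{-1}e^{-\mu S}dm$. It has no atoms
and concentrates at $y_0$ as $\mu\to\infty$. We can therefore choose inductively
$\mu_k\uparrow\infty$ and continuous functions $0\le\chi_k\le1$ on $\partial\Omega$,
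with disjoint supports avoiding $y_0$, such that $\int\chi_k\,dP_{\mu_k}\to1$. Put
$t_k=\mu_k^{-2}\log2$, where we may assume $2t_1\le T$, and
$$
f(t,y)=1-8\sum_{k\ {\rm even}}\chi_k(y)\,{\bf 1}_{[t_k,2t_k]}(t).
$$
With $\beta_0=2$ we obtain
$$
h(y;\lambda)=1-e^{-\lambda^2T}
-8\sum_{k\ {\rm even}}\chi_k(y)\big(e^{-\lambda^2t_k}-e^{-2\lambda^2t_k}\big).
$$
This function is continuous in $y$, is uniformly bounded, and tends to $1$ for each
fixed $y$ as $\lambda\to\infty$ in $\C_{\delta_0}$. On the other hand
$\int h(\cdot;\mu_k)\,dP_{\mu_k}=(-1)^{k+1}+o(1)$, so Proposition \ref{main} gives
$$
J(\mu_k)^{-1}\mu_ke^{\mu_kl}I(\mu_k,p)=(-1)^{k+1}a(\xi_0,y_0)+o(1).
$$
The real continuous function $\mu\mapsto I(\mu,p)$ thus has arbitrarily large zeros,
and (\ref{limit1}) fails.

\vskip6pt\noindent
(3) {\it The factor in (\ref{limit2}).} Theorem 1.3 of \cite{K} is printed with
$\lambda^{-1}\log|I(\lambda,p)|$. Along a non-real ray, this quantity stays on a line
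that meets $\R$ only at $0$, so it cannot tend to $-l$. What the proof in \cite{K}
establishes is (\ref{asymp}). One may keep the factor $\lambda^{-1}$ by dropping the
modulus instead. The bracket in (\ref{asymp}) stays in a compact subset of the open
right half-plane, so $I(\lambda,p)$ has a continuous logarithm for large
$\lambda\in\C_{\delta_0}$, and $\lambda^{-1}\log I(\lambda,p)\to-l$ uniformly.

\end{document}
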